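\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\IPR}{\mathrm{IPR}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Eb}{\mathbf{E}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The delocalization of real elliptic eigenvectors]{The delocalization of real elliptic eigenvectors: a short proof by phase averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
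Benigni, Coste and Dubach found the limit of the inverse participation ratio $\IPR_q$ of an eigenvector of the real elliptic Ginibre ensemble, given its eigenvalue. The limit is $(2q-1)!!$ on the real axis and $q!$ away from it. At height $y/\sqrt N$ it is $q!\,S_y^{-q}L_q(S_y)$, where $L_q$ is a Legendre polynomial and $S_y$ is a truncated Gaussian variable.

We give a short, self-contained proof. The IPR of a complex vector $R$ is an exact weighted average of the IPRs of the real vectors $\re(\e^{\ii\theta}R)$. For an eigenvector, each of these has a uniform direction, and the total weight is Laplace's integral for $L_q$. No moments of Haar matrices and no concentration of measure are needed. The argument also gives an error of order $N^{-1/2}$, uniformly in the eigenvalue.
\end{abstract}

\maketitle

\section{Introduction}

The eigenvectors of a large matrix with independent entries spread their mass over many coordinates \cite{RV}. For real matrices, the extent of this spreading depends on the eigenvalue. A real eigenvalue has a real eigenvector, and a typical real unit vector is less flat than a typical complex one. Benigni, Coste and Dubach \cite{BCD} described the passage from one behaviour to the other for the real elliptic Ginibre ensemble. It takes place at distance $N^{-1/2}$ from the real axis, where the inverse participation ratio (IPR) has an explicit random limit.

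\subsection*{Contribution}
We give a simpler proof of their main theorem. The proof in \cite{BCD} computes the mean of the IPR from joint moments of the entries of a Haar matrix, and recognizes a Legendre polynomial through generating functions. It then controls the fluctuations by concentration on a Stiefel manifold, which requires a truncation and a Lipschitz extension. We replace all these steps by one deterministic identity, \eqref{eq:key}. It produces the Legendre polynomial, and it reduces the fluctuations to the fourth moment of a sum of i.i.d.\ variables. Since the resulting bound is uniform, it treats the three regimes together. This includes the almost sure convergence away from the real axis, whose details are omitted in \cite{BCD}.

What remains is the law of one scalar. In \cite{BCD} it is obtained by quoting Edelman's Jacobian for a $2\times2$ block in normal form, computing the eigenvector of the block, and changing variables twice. We do not put the block in normal form. The truncated Gaussian is then, up to sign and scale, one of its linear coordinates, and the only Jacobian we need is derived in a few lines.

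\subsection*{Related work}
Splitting off an invariant plane, as in Lemma \ref{lem:block}, is the incomplete Schur decomposition of Edelman \cite{Ed}, on which \cite{BCD} and the recent work of Osman on overlaps \cite{Os} also rely. Integration over general $2\times2$ blocks with fixed eigenvalues is a known way to derive the eigenvalue density of real matrices; see \cite{KS}. Fyodorov \cite{Fy} has developed a different approach to the joint law of an eigenvalue and its eigenvector, based on the Kac--Rice formula.

The idea that an orthogonally invariant complex vector $R$ is governed by the single number $|R^\top R|$ comes from the physics of the GOE--GUE crossover \cite{LBB}. Averaging over a phase to pass from real to complex $\ell^p$ norms is a classical device, familiar from the Marcinkiewicz--Zygmund theorem \cite{MZ}. Laplace's integral already appears in \cite{BCD}, where it serves to prove a monotonicity property of the limit.

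\section{Results}

\subsection{The IPR and the phase rigidity}

Throughout, $q\geqslant2$ and $N\geqslant 3$ are integers, and $\kappa_q=(2q-1)!!$ is the $2q$-th moment of a standard real Gaussian. For a non-zero $v\in\CC^N$, let
\[
\IPR_q(v)=\frac{N^{q-1}|v|_{2q}^{2q}}{|v|_2^{2q}},
\qquad\qquad
\rho(v)=\frac{|v^\top v|}{|v|_2^2}\in[0,1].
\]
Neither quantity changes when $v$ is multiplied by a non-zero complex number. We call $\rho$ the \emph{phase rigidity}; physicists often give this name to $\rho^2$.

We write $\av{f(\theta)}=\frac1{2\pi}\int_0^{2\pi}f(\theta)\,\dd\theta$, and we denote by $L_q$ the Legendre polynomial of degree $q$, with $L_q(1)=1$. We will use Wallis's integral and Laplace's integral \cite[\S15.23]{WW}:
\begin{equation}\label{eq:classical}
\av{(2\cos^2\theta)^q}=\frac{\kappa_q}{q!},
\qquad\qquad
\av{\big(s+\sqrt{s^2-1}\,\cos\theta\big)^q}=L_q(s)\quad(s\geqslant1).
\end{equation}
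They show that the polynomial $g_q(\rho)=q!\av{(1+\rho\cos\theta)^q}$ satisfies
\begin{equation}\label{eq:g}
g_q(0)=q!,\qquad g_q(1)=\kappa_q,\qquad g_q\big(\sqrt{1-s^{-2}}\big)=q!\,s^{-q}L_q(s).
\end{equation}

\subsection{The ensemble and its eigenvectors}\label{subsec:model}

Let $H$ be symmetric and $A$ antisymmetric, both of size $N$, with independent entries $H_{ij}\sim\mathscr N(0,1+\delta_{ij})$ for $i\geqslant j$ and $A_{ij}\sim\mathscr N(0,1)$ for $i>j$. The real elliptic Ginibre matrix of parameter $\tau\in[0,1)$ is
\[
G=\frac1{\sqrt{2N}}\big(\sqrt{1+\tau}\,H+\sqrt{1-\tau}\,A\big).
\]
Write $\|G\|^2=\Tr(GG^\top)$ and $\sigma^2=(1-\tau^2)/N$. The pair $(H,A)$ has density proportional to $\e^{-(\|H\|^2+\|A\|^2)/4}$, and $\|G\|^2-\tau\Tr G^2=\frac{\sigma^2}{2}(\|H\|^2+\|A\|^2)$. Hence $G$ has density
\begin{equation}\label{eq:density}
p(G)=h(G)\,\e^{-\|G\|^2/2\sigma^2},
\end{equation}
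where $h(G)\propto\e^{\tau\Tr G^2/2\sigma^2}$ \emph{depends only on the eigenvalues of $G$}. In particular, $p$ is invariant under orthogonal conjugation, and the eigenvalues are almost surely simple.

Let $\lambda$ be chosen uniformly among the $N$ eigenvalues, and let $R_\lambda$ be an associated unit right eigenvector, with a uniformly chosen phase. The law of $R_\lambda$ given $\lambda$ is a priori defined only for almost every $\lambda$. To condition on a prescribed value, we use the version that is weakly continuous on the open upper half-plane and, separately, on $\R$. We check in Subsection \ref{subsec:version} that it exists and is unique.

\subsection{Limiting distribution of the IPR}

For $y>0$, let $S_y$ be a $\mathscr N(0,(1-\tau^2)/4y^2)$ variable conditioned to exceed $1$. Its density is proportional to
\begin{equation}\label{eq:S}
\e^{-\alpha s^2}\,\mathbf 1_{s>1},\qquad\text{where }\alpha=\frac{2y^2}{1-\tau^2}.
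\end{equation}
Set $\ell_{q,y}=q!\,S_y^{-q}L_q(S_y)$.

\begin{theorem}[Benigni--Coste--Dubach \cite{BCD}]\label{thm:main}
Fix $q\geqslant 2$, $\tau\in[0,1)$, $x\in\R$ and $y>0$. The following limits hold as $N\to\infty$.
\begin{itemize}
\item (Away from the real axis) Given $\lambda=x+\ii y$, $\IPR_q(R_\lambda)\to q!$ almost surely.
\item (Real axis) Given $\lambda=x$, $\IPR_q(R_\lambda)\to(2q-1)!!$ almost surely.
\item (Depletion regime) Given $\lambda=x+\ii y/\sqrt N$, $\IPR_q(R_\lambda)\to\ell_{q,y}$ in distribution.
\end{itemize}
Moreover, $q!<\ell_{q,y}<(2q-1)!!$, and $\ell_{q,y}$ converges in probability to $(2q-1)!!$ as $y\to0$ and to $q!$ as $y\to\infty$.
\end{theorem}

We prove the almost sure statements for every coupling of the different dimensions $N$. The theorem follows from two independent facts, both valid at finite $N$.

\begin{prop}\label{prop:law}
Given $\lambda=x+\ii y$ with $y>0$, the variable $(1-\rho(R_\lambda)^2)^{-1/2}$ has the law of $S_{y\sqrt N}$.
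\end{prop}

\begin{prop}\label{prop:ipr}
Let $R$ be any random unit vector of $\CC^N$ such that $OR$ has the same law as $R$ for every $O\in O_N(\R)$. Then, with a constant $C_q$ depending only on $q$,
\[
\Eb\big|\IPR_q(R)-g_q(\rho(R))\big|^4\leqslant \frac{C_q}{N^2}.
\]
\end{prop}

\subsection{Extension to other spectral weights}

The formula for $h$ is never used. Theorem \ref{thm:main} therefore holds, with the same limits, for every probability density \eqref{eq:density} in which $h$ is an almost everywhere positive function of the eigenvalues. An example with $\tau=0$ is the induced real Ginibre ensemble \cite{FBKSZ}, for which $h(G)\propto|\det G|^\nu$. The charge $\nu\geqslant0$ may depend on $N$.

\subsection{Plan of the paper}
\begin{itemize}
\item Section \ref{sec:law} proves Proposition \ref{prop:law}.
\item Section \ref{sec:ipr} proves Proposition \ref{prop:ipr} by phase averaging.
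\item Section \ref{sec:main} deduces Theorem \ref{thm:main}.
\end{itemize}

\section{The law of the phase rigidity}\label{sec:law}

\subsection{The density of the block}

On the event $\im\lambda>0$, the real and imaginary parts of $R_\lambda$ span a $G$-invariant plane of $\R^N$. The law of this plane is rotation invariant. So it is almost surely a graph over the first two coordinates, that is, the column space of $\left[\begin{smallmatrix}I\\ Z\end{smallmatrix}\right]$ for a unique $Z\in\R^{(N-2)\times2}$. Let $O_Z$ be the orthogonal matrix obtained by applying Gram--Schmidt to the columns of $\left[\begin{smallmatrix}I&0\\ Z&I\end{smallmatrix}\right]$. It is a smooth function of $Z$, and
\begin{equation}\label{eq:block}
G=\Psi(Z,T):=O_Z\,T\,O_Z^\top,\qquad T=\begin{bmatrix}B&W\\0&D\end{bmatrix},
\end{equation}
where $B$ is a real $2\times2$ matrix with eigenvalues $\lambda$ and $\bar\lambda$.

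\begin{lemma}\label{lem:block}
On the event $\im\lambda>0$, the block $B$ has a density of the form $k(\lambda)\,\e^{-\|B\|^2/2\sigma^2}$ on the set of real $2\times2$ matrices with non-real eigenvalues.
\end{lemma}

\begin{proof}
The pairs $(Z,T)$ for which $B$ has non-real eigenvalues form an open subset of $\R^{N^2}$. For almost every $G$, the preimages of $G$ in this set correspond bijectively to its eigenvalues in the upper half-plane, each of which is chosen with probability $1/N$. The change of variables formula with multiplicities \cite[\S3.3]{EG} states that
\[
\int\sum_{u\in\Psi^{-1}(G)}F(u)\,\dd G=\int F(u)\,|\det\dd\Psi(u)|\,\dd u
\]
for Borel $F\geqslant0$. Hence $(Z,T)$ has density $N^{-1}p(T)\,|\det\dd\Psi|$.

With $\Omega=O_Z^\top\,\dd O_Z$, differentiating \eqref{eq:block} gives
\[
O_Z^\top\,\dd G\,O_Z=\dd T+\Omega T-T\Omega.
\]
The lower left block is $\Omega_{21}B-D\Omega_{21}$, where $\Omega_{21}$ is a linear function of $\dd Z$ that depends only on $Z$. The other three blocks are $\dd B$, $\dd W$, $\dd D$ plus terms linear in $\dd Z$. The differential is thus block triangular, and for some function $j$,
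\[
|\det\dd\Psi|=j(Z)\,\big|\det(Y\mapsto YB-DY)\big|=j(Z)\,|\det(\lambda I-D)|^2.
\]
The last equality follows by diagonalizing $B$ over $\CC$. The density of $(Z,T)$ is therefore
\[
\e^{-\|B\|^2/2\sigma^2}\times N^{-1}j(Z)\,|\det(\lambda I-D)|^2\,h(T)\,\e^{-(\|W\|^2+\|D\|^2)/2\sigma^2}.
\]
The second factor involves $B$ only through $\lambda$. Integrating it over $Z$, $W$ and $D$ gives $k(\lambda)$.
\end{proof}

\subsection{The truncated Gaussian}

\begin{proof}[Proof of Proposition \ref{prop:law}]
Write $\lambda=x+\ii y$ and use the linear coordinates
\[
B=\begin{bmatrix}x+a&b+w\\ b-w&x-a\end{bmatrix},
\qquad y^2=w^2-a^2-b^2,
\qquad \|B\|^2=2x^2-2y^2+4w^2.
\]
At fixed $x$ and $w$, polar coordinates send the measure $\dd a\,\dd b$ to $2\pi y\,\dd y$ on $0<y<|w|$. By Lemma \ref{lem:block}, the density of $(x,y,w)$ is then a function of $(x,y)$ times
\[
\e^{-2w^2/\sigma^2}\,\mathbf 1_{|w|>y}.
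\]
Comparing with \eqref{eq:S}, we see that given $\lambda$, the ratio $|w|/y$ has the law of $S_{y\sqrt N}$.

Now $R_\lambda=O_Z(r_1,r_2,0,\dots,0)^\top$, where $r\in\CC^2$ is a unit vector with $Br=\lambda r$. Taking imaginary parts in $\lambda=r^*Br$ gives $y=2w\im(\bar r_1r_2)$. By Lagrange's identity,
\[
1-\rho(R_\lambda)^2=(|r_1|^2+|r_2|^2)^2-|r_1^2+r_2^2|^2=4\big(\im(\bar r_1r_2)\big)^2=\frac{y^2}{w^2}.\qedhere
\]
\end{proof}

\subsection{Conditioning on a prescribed eigenvalue}\label{subsec:version}

The law of $(\lambda,R_\lambda)$ is invariant under the maps $R_\lambda\mapsto\e^{\ii\phi}OR_\lambda$, with $\phi\in\R$ and $O\in O_N(\R)$. After a change of phase, a unit vector $v$ satisfies $v^\top v=\rho(v)$. This means that its real and imaginary parts are orthogonal, with squared lengths $(1\pm\rho(v))/2$. So, given $\lambda$, the vector $R_\lambda$ is distributed as
\[
\e^{\ii\phi}\,O\Big(\sqrt{\tfrac{1+\rho}2}\,e_1+\ii\sqrt{\tfrac{1-\rho}2}\,e_2\Big),
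\]
where $\phi$, $O$ and $\rho$ are independent, $\phi$ is uniform and $O$ is Haar distributed. Here $\rho=1$ if $\lambda$ is real, since a simple real eigenvalue has a real eigenvector. If $\im\lambda>0$, the law of $\rho$ is the one in Proposition \ref{prop:law}, which depends continuously on $\lambda$.

This is the version announced in Subsection \ref{subsec:model}, and it is orthogonally invariant for \emph{every} $\lambda$. It is unique because $p>0$ almost everywhere, so that $\lambda$ charges every non-empty open subset of $\R$ and of the upper half-plane.

\section{The Inverse Participation Ratio of an invariant vector}\label{sec:ipr}

\subsection{Real vectors}

\begin{lemma}\label{lem:real}
If $U$ is uniform on the unit sphere of $\R^N$, then $\Eb|\IPR_q(U)-\kappa_q|^4\leqslant c_q/N^2$, where $c_q$ depends only on $q$.
\end{lemma}

\begin{proof}
Write $U=X/|X|_2$ with $X$ a standard Gaussian vector, and let
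\[
M=\frac1N\sum_{i=1}^NX_i^{2q}=\Big(\frac{|X|_2^2}{N}\Big)^q\,\IPR_q(U).
\]
As $M-\kappa_q$ is an average of $N$ centred i.i.d.\ variables, expanding its fourth power gives $\Eb|M-\kappa_q|^4=O(N^{-2})$. As $|X|_2$ is independent of $U$, we have $\Eb[M\mid U]=m\,\IPR_q(U)$, where $m=\Eb[(|X|_2^2/N)^q]=\prod_{i=0}^{q-1}(1+2i/N)\geqslant 1$. Conditional expectation contracts $L^4$, so
\[
\|\IPR_q(U)-\kappa_q\|_{L^4}\leqslant\|M-m\kappa_q\|_{L^4}\leqslant\|M-\kappa_q\|_{L^4}+(m-1)\kappa_q=O(N^{-1/2}).\qedhere
\]
\end{proof}

\subsection{Averaging over the phase}

\begin{proof}[Proof of Proposition \ref{prop:ipr}]
Let $u_\theta=\re(\e^{\ii\theta}R)\in\R^N$, and agree that $\IPR_q(0)=\kappa_q$. By Wallis's integral, every $z\in\CC$ satisfies $|z|^{2q}=\frac{2^qq!}{\kappa_q}\av{(\re(\e^{\ii\theta}z))^{2q}}$. Summing over the coordinates of $R$ and multiplying by $N^{q-1}$, we get
\begin{equation}\label{eq:key}
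\IPR_q(R)=\frac{q!}{\kappa_q}\av{\big(2|u_\theta|_2^2\big)^q\;\IPR_q(u_\theta)}.
\end{equation}
Since $2|u_\theta|_2^2=1+\re(\e^{2\ii\theta}R^\top R)$, replacing $\IPR_q(u_\theta)$ by $\kappa_q$ turns the right-hand side into $g_q(\rho(R))$. Using $q!\leqslant\kappa_q$, $|u_\theta|_2\leqslant1$ and Jensen's inequality, we deduce that
\[
\big|\IPR_q(R)-g_q(\rho(R))\big|^4\leqslant16^q\av{|\IPR_q(u_\theta)-\kappa_q|^4}.
\]
For each fixed $\theta$, the law of $u_\theta$ is orthogonally invariant, because $Ou_\theta=\re(\e^{\ii\theta}OR)$. Its direction is therefore uniform on the event $u_\theta\neq0$, and the integrand vanishes off this event. Taking expectations and applying Lemma \ref{lem:real} for each $\theta$ gives the result with $C_q=16^qc_q$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Condition on $\lambda=\lambda_N$, for any sequence with $\im\lambda_N\geqslant0$, and write $\rho_N=\rho(R_\lambda)$. By Subsection \ref{subsec:version}, Proposition \ref{prop:ipr} applies to the conditional law, and Markov's inequality gives
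\[
\Pb\big(|\IPR_q(R_\lambda)-g_q(\rho_N)|>\varepsilon\big)\leqslant C_q\,\varepsilon^{-4}N^{-2}.
\]
By the Borel--Cantelli lemma, in every coupling,
\begin{equation}\label{eq:as}
\IPR_q(R_\lambda)-g_q(\rho_N)\xrightarrow[N\to\infty]{\mathrm{a.s.}}0.
\end{equation}

\subsection{The real line}
If $\lambda_N=x$, then $\rho_N=1$ and $g_q(\rho_N)=(2q-1)!!$, so \eqref{eq:as} is the claim.

\subsection{The depletion regime}
If $\lambda_N=x+\ii y/\sqrt N$, then Proposition \ref{prop:law} and \eqref{eq:g} show that $g_q(\rho_N)$ has exactly the law of $\ell_{q,y}$, for every $N$. The claim follows from \eqref{eq:as}.

\subsection{Away from the real axis}
For $s\geqslant1$ and $\delta>0$ we have $(s+\delta)^2\geqslant s^2+2\delta$. With $\alpha$ as in \eqref{eq:S}, this gives
\begin{equation}\label{eq:tail}
\Pb(S_y>1+\delta)=\frac{\int_1^\infty\e^{-\alpha(s+\delta)^2}\dd s}{\int_1^\infty\e^{-\alpha s^2}\dd s}\leqslant\e^{-2\alpha\delta}\leqslant\e^{-4y^2\delta}.
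\end{equation}
If $\lambda_N=x+\ii y$, then by Proposition \ref{prop:law} the variable $(1-\rho_N^2)^{-1/2}$ exceeds $1+\delta$ with probability at most $\e^{-4Ny^2\delta}$. This is summable in $N$, so $\rho_N\to0$ almost surely. Hence $g_q(\rho_N)\to g_q(0)=q!$ almost surely, and \eqref{eq:as} concludes.

\subsection{The interpolation}
The odd powers of $\cos\theta$ have average zero, so
\[
g_q(\rho)=q!\sum_{0\leqslant 2i\leqslant q}\binom q{2i}\av{\cos^{2i}\theta}\rho^{2i}.
\]
As $q\geqslant2$, this is strictly increasing on $[0,1]$. Since $\ell_{q,y}=g_q\big((1-S_y^{-2})^{1/2}\big)$ and $1<S_y<\infty$, it follows from \eqref{eq:g} that $q!<\ell_{q,y}<(2q-1)!!$.

As $y\to\infty$, \eqref{eq:tail} shows that $S_y\to1$ in probability, so $\ell_{q,y}\to g_q(0)=q!$ in probability. As $y\to0$, for every $t>1$,
\[
\Pb(S_y\leqslant t)\leqslant\frac{t-1}{\int_1^\infty\e^{-\alpha s^2}\dd s}\longrightarrow0.
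\]
Thus $S_y\to\infty$ and $\ell_{q,y}\to g_q(1)=(2q-1)!!$ in probability. This completes the proof of Theorem \ref{thm:main}.\qed

\begin{thebibliography}{99}

\bibitem{BCD} L. Benigni, S. Coste and G. Dubach, \emph{The delocalization of eigenvectors of real elliptic matrices}, arXiv:2602.10264 (2026).

\bibitem{Ed} A. Edelman, \emph{The probability that a random real Gaussian matrix has $k$ real eigenvalues, related distributions, and the circular law}, J. Multivariate Anal. \textbf{60} (1997), 203--232.

\bibitem{EG} L. C. Evans and R. F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{FBKSZ} J. Fischmann, W. Bruzda, B. A. Khoruzhenko, H.-J. Sommers and K. \.Zyczkowski, \emph{Induced Ginibre ensemble of random matrices and quantum operations}, J. Phys. A \textbf{45} (2012), 075203.

\bibitem{Fy} Y. V. Fyodorov, \emph{Kac--Rice inspired approach to non-Hermitian random matrices}, arXiv:2506.21058 (2025).

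\bibitem{KS} B. A. Khoruzhenko and H.-J. Sommers, \emph{Non-Hermitian random matrix ensembles}, arXiv:0911.5645 (2009).

\bibitem{LBB} S. A. van Langen, P. W. Brouwer and C. W. J. Beenakker, \emph{Fluctuating phase rigidity for a quantum chaotic system with partially broken time-reversal symmetry}, Phys. Rev. E \textbf{55} (1997), R1; arXiv:cond-mat/9609100.

\bibitem{MZ} J. Marcinkiewicz and A. Zygmund, \emph{Quelques in\'egalit\'es pour les op\'erations lin\'eaires}, Fund. Math. \textbf{32} (1939), 115--121.

\bibitem{Os} M. Osman, \emph{The distribution of eigenvector overlaps for complex eigenvalues of real i.i.d.\ matrices}, arXiv:2612.25050 (2026).

\bibitem{RV} M. Rudelson and R. Vershynin, \emph{Delocalization of eigenvectors of random matrices with independent entries}, Duke Math. J. \textbf{164} (2015), 2507--2538.

\bibitem{WW} E. T. Whittaker and G. N. Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.

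\end{thebibliography}

\end{document}
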